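\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}

\title{Regular ascent of splinters via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Tag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{\texttt{#1}}}
\newcommand{\citestacks}[1]{\cite[Tag \Tag{#1}]{Stacks}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
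\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Lyu's theorem that splinters containing a field
ascend along regular maps, by writing down a retraction of $S[Y]^+$ onto
$S^+[Y]$. We also shorten the proof of ascent along regular residue field
extensions. Together with a theorem of Bhatt and Lurie, the same formula
gives regular ascent in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Splinters are the Noetherian rings that split off, as modules, from all of
their finite covers (Definition \ref{def:splinter}). By the direct summand
theorem of Hochster and Andr\'e \cite{Hoc73,And18}, they include the regular
rings. Datta and Tucker \cite{DTetale} asked for a relative version: does the
property pass from the source of a regular map to its target? They proved
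this for \'etale maps, and Lyu \cite{Lyu} proved it in equal characteristic.
Our main purpose is to give a simpler proof of Lyu's result.

\begin{Thm}[{\cite[Theorem 1.1]{Lyu}}]\label{thm:main}
If $S$ is a Noetherian splinter containing a field and $S\to A$ is a regular
map to a Noetherian ring, then $A$ is a splinter.
\end{Thm}

Since prime fields are perfect, this contains Hochster's theorem.

\begin{Cor}[\cite{Hoc73}]
Regular Noetherian algebras over a field are splinters.
\end{Cor}

The second theorem of \cite{Lyu} restricts the closed fiber instead of the
characteristic. We give a short proof of it as well, although our proof of
Theorem \ref{thm:main} does not need it.

\begin{Thm}[{\cite[Theorem 1.3]{Lyu}}]\label{thm:residue}
If $(S,\fm)$ is a Noetherian local splinter and $S\to S'$ is a regular map to
a Noetherian local ring with maximal ideal $\fm S'$, then $S'$ is a splinter.
\end{Thm}

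Apart from textbook facts, the proofs of these two theorems use only
Popescu's theorem, which \cite{Lyu} also uses. If one admits a deep theorem
of Bhatt and Lurie, the method answers the question of Datta and Tucker in
full. To our knowledge this is new in mixed characteristic; the case
$A=S[Y]$ is recorded as open in \cite[\S1]{Mur}.

\begin{Thm}\label{thm:mixed}
Theorem \ref{thm:main} holds without the assumption that $S$ contains a field.
\end{Thm}

Here is the idea. Datta and Tucker \cite[Remark 4.0.1]{DTetale} observed that
Popescu's theorem and \'etale ascent reduce the problem to $A=S[Y]$. In
characteristic $p$, Lyu treats the generic point of a fiber of
$\Spec S[Y]\to\Spec S$ with ultrapowers and non-Noetherian splinters. The
other points are reached by induction on dimension, translations, and openness
of the splinter locus, which rests on the finiteness of uniformly
$F$-compatible ideals as in \cite{DTopen}. We replace all of this by a formula.
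Write $(-)^+$ for the absolute integral closure of a domain. In characteristic
$p$, every element of $S[Y,Y^{-1}]^+$ is the sum of an element of $S[Y]^+$ and
an element of $S[Y^{-1}]^+$. It therefore has a \emph{constant term} in $S^+$,
as a Laurent polynomial does, and
\[
f\longmapsto\sum_{n}\ct(Y^{-n}f)\,Y^n
\]
is an $S^+[Y]$-linear retraction $S[Y]^+\to S^+[Y]$. So if $S\to S^+$ is pure,
then so is $S[Y]\to S[Y]^+$, and this says that $S[Y]$ is a splinter.

Section \ref{sec:splinters} proves the facts about splinters that we need,
including \'etale ascent. Section \ref{sec:ct} constructs the retraction, and
Section \ref{sec:proofs} deduces the theorems.

Several ingredients are borrowed. The statements in Section
\ref{sec:splinters} are known. In particular, Lemma \ref{lem:etale} is due to
Datta and Tucker \cite[Theorem A]{DTetale}, whose proof also involves $S^+$;
the study of the Henselian properties of $S^+$ goes back to Artin \cite{Art71}.
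The decomposition above (Lemma \ref{lem:sum}) is a very special case of the
annihilation of coherent cohomology by finite covers \cite{HH92,Bha12}. We
prove it by the additive polynomial argument of Hochster--Huneke \cite{HH92}
and Huneke--Lyubeznik \cite{HL07}. Obtaining splittings from such vanishing is
in the spirit of \cite{BMP}. In Theorem \ref{thm:residue} we keep Lyu's idea
of taking sections of smooth approximations, but test purity on one socle
element instead of assembling the sections in an ultrapower. Our own
contribution is the retraction and its application to ascent.

\section{Splinters}\label{sec:splinters}

A ring map $A\to B$ is \emph{pure} if $M\to M\otimes_AB$ is injective for all
$A$-modules $M$, or equivalently for all finitely generated ones. Maps that
split as module maps are pure. Purity is preserved by composition, base change
and filtered colimits, and can be tested after localizing at each prime of
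$A$. If a composite $A\to B\to B'$ is pure, so is $A\to B$.

\begin{Def}\label{def:splinter}
A \emph{cover} of a ring $A$ is a finite $A$-algebra $B$ with
$\Spec B\to\Spec A$ surjective. A Noetherian ring $A$ is a \emph{splinter} if
$A\to B$ has an $A$-linear retraction for every cover $B$. It is equivalent to
ask that every cover be pure \citestacks{058L}.
\end{Def}

Covers are stable under base change. Hence a Noetherian ring is a splinter as
soon as its spectrum is a union of affine opens whose rings are splinters.

A domain is \emph{absolutely integrally closed} if every monic polynomial over
it is a product of monic linear factors, that is, if it is normal with
algebraically closed fraction field. This passes to its local rings. The basic
example is $S^+$, the integral closure of a domain $S$ in an algebraic closure
of its fraction field.

\begin{Lem}\label{lem:aic}
Let $V$ be an absolutely integrally closed domain.

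\textup{(1)} If $A\to B$ is integral and surjective on spectra, then every
ring map $A\to V$ extends to $B$.

\textup{(2)} Every local ring $A_\fq$ of an \'etale $V$-algebra $A$ is
isomorphic to a local ring of $V$.
\end{Lem}

\begin{proof}
(1) The ring $B\otimes_AV$ has a prime lying over $(0)\subset V$. The quotient
by this prime is a domain that is an integral extension of $V$, so it equals
$V$.

(2) By the local structure of \'etale maps \citestacks{00UE}, $A_\fq$ is a
local ring of $V[Z]/(F)$, where $F$ is monic and $F'$ is a unit in $A_\fq$.
As $F$ splits, we can write $F=(Z-a)G$ with $a\in V$ and $Z-a\in\fq A_\fq$.
Then $G=F'-(Z-a)G'$ is a unit in $A_\fq$, so $A_\fq$ is a local ring of
$V[Z]/(Z-a)=V$.
\end{proof}

\begin{Lem}[cf. {\cite[\S2]{DTetale}}]\label{lem:plus}
\textup{(1)} A splinter is a finite product of splinter domains.

\textup{(2)} A Noetherian domain $S$ is a splinter if and only if $S\to S^+$
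is pure.
\end{Lem}

\begin{proof}
(1) Let $\fp_i$ be the minimal primes of a splinter $S$. The cover
$\varphi:S\to\prod_iS/\fp_i$ has a retraction, which sends the standard
idempotents to elements $e_i$ with $\sum e_i=1$ and $\fp_ie_i=0$. Thus
$e_i\in\fp_j$ for $j\neq i$, and $e_i\equiv1\bmod\fp_i$. So the injection
$\varphi$ is also surjective. Each factor is a splinter, because the product
of one of its covers with the remaining factors is a cover of $S$.

(2) The ring $S^+$ is a filtered union of covers of $S$. Conversely, every
cover of $S$ has an $S$-algebra map to $S^+$ by Lemma \ref{lem:aic}(1).
\end{proof}

\begin{Lem}[cf. {\cite[Theorem A]{DTetale}}]\label{lem:etale}
An \'etale algebra $A$ over a splinter domain $S$ is a splinter.
\end{Lem}

\begin{proof}
Let $B$ be a cover of $A$, and put $A'=A\otimes_SS^+$ and $B'=B\otimes_SS^+$.
For each prime $\fq$ of $A'$, the ring $A'_\fq$ is an absolutely integrally
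closed domain by Lemma \ref{lem:aic}(2). Its cover $B'_\fq$ therefore retracts
onto it by Lemma \ref{lem:aic}(1). Hence $A'\to B'$ is pure. So is $A\to A'$,
a base change of $S\to S^+$. The pure composite $A\to B'$ factors through $B$,
so $A\to B$ is pure.
\end{proof}

\section{Constant terms of algebraic functions}\label{sec:ct}

In this section $S$ is any Noetherian domain. Fix an algebraic closure
$\Omega$ of the fraction field of $S[Y]$. Taking all integral closures inside
$\Omega$, we obtain $S^+$ and the $S^+$-algebras
\[
C_0=S[Y]^+,\qquad C_\infty=S[Y^{-1}]^+,\qquad C=S[Y,Y^{-1}]^+ .
\]
Let $D$ be the $S^+$-submodule $C_0+C_\infty$ of $C$. Integral closure commutes
with localization, so every $f\in C$ satisfies
\begin{equation}\label{eq:clear}
Y^nf\in C_0\quad\text{and}\quad Y^{-n}f\in C_\infty
\qquad\text{for all }n\gg0.
\end{equation}
Moreover,
\begin{equation}\label{eq:cap}
C_0\cap C_\infty=S^+.
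\end{equation}
Indeed, $S^+$ is the intersection of the valuation rings of $\Omega$ containing
$S$. Each of these contains $Y$ or $Y^{-1}$, hence contains $C_0$ or
$C_\infty$.

By Lemma \ref{lem:aic}(1), applied to $S^+[Y]\subset C_0$ and
$S^+[Y^{-1}]\subset C_\infty$, we may fix $S^+$-algebra maps
$\varepsilon_0:C_0\to S^+$ and $\varepsilon_\infty:C_\infty\to S^+$ with
$\varepsilon_0(Y)=0$ and $\varepsilon_\infty(Y^{-1})=0$.

\begin{Def}
The \emph{constant term} is the $S^+$-linear map $\ct:D\to S^+$ given by
\[
\ct(f_0+f_\infty)=\varepsilon_0(f_0)+\varepsilon_\infty(f_\infty)
\qquad(f_0\in C_0,\ f_\infty\in C_\infty).
\]
It is well defined because $\varepsilon_0$ and $\varepsilon_\infty$ agree on
$C_0\cap C_\infty$, by \eqref{eq:cap}.
\end{Def}

\begin{Lem}\label{lem:sum}
If $S$ has characteristic $p>0$, then $D=C$.
\end{Lem}

\begin{proof}
Let $f\in C$ satisfy a monic equation of degree $d$ over $S[Y,Y^{-1}]$. The
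ring $T=S[Y,Y^{-1},f]$ is spanned over $S$ by the elements $Y^nf^i$ with
$n\in\bZ$ and $0\le i<d$. By \eqref{eq:clear}, all but finitely many of them
lie in $D$. So the image of $T$ in $C/D$ is a Noetherian $S$-module. Among the
classes of $f,f^p,f^{p^2},\ldots$, one is therefore an $S$-linear combination
of its predecessors. This gives a monic additive polynomial
\[
P(Z)=Z^{p^e}+s_{e-1}Z^{p^{e-1}}+\cdots+s_0Z\in S[Z]
\]
such that $P(f)=g_0+g_\infty$ with $g_0\in C_0$ and $g_\infty\in C_\infty$.
As $C_0$ and $C_\infty$ are absolutely integrally closed, there are
$f_0\in C_0$ and $f_\infty\in C_\infty$ with $P(f_0)=g_0$ and
$P(f_\infty)=g_\infty$. Then $f-f_0-f_\infty$ is a root of $P$, so it lies in
$S^+\subset D$. Hence $f\in D$.
\end{proof}

Only the case $I=0$ of the next lemma is needed for Theorem \ref{thm:main}.

\begin{Lem}\label{lem:formula}
Let $I$ be an ideal of $S^+$, and let $c:C\to S^+/I$ be an $S^+$-linear map
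whose restriction to $D$ is $\ct$ modulo $I$. Then
\[
\rho(f)=\sum_{n\in\bZ}c(Y^{-n}f)\,Y^n
\]
defines an $S^+[Y]$-linear map $\rho:C_0\to(S^+/I)[Y]$ with $\rho(1)=1$.
\end{Lem}

\begin{proof}
We have $c(1)=1$, and $c$ vanishes on $YC_0$ and on $Y^{-1}C_\infty$. Let
$f\in C_0$. Then $Y^{-n}f$ lies in $YC_0$ for $n<0$, and in $Y^{-1}C_\infty$
for $n\gg0$ by \eqref{eq:clear}. So $\rho(f)$ is a polynomial. The map $\rho$
is $S^+$-linear, and shifting the index gives $\rho(Yf)=Y\rho(f)$. For $f=1$
only the term $n=0$ survives.
\end{proof}

\begin{Prop}\label{prop:retract}
If $S$ contains a field, then $S^+[Y]\to S[Y]^+$ has an $S^+[Y]$-linear
retraction.
\end{Prop}

\begin{proof}
In characteristic $p$, Lemma \ref{lem:sum} lets us take $I=0$ and $c=\ct$ in
Lemma \ref{lem:formula}.

If $\bQ\subset S$, we use the normalized trace, as in \cite{Hoc73}. Let $K$ be
the fraction field of $S^+[Y]$. Send $f\in\Omega$ to
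$[L:K]^{-1}\operatorname{Tr}_{L/K}(f)$, where $L\subset\Omega$ is a finite
extension of $K$ containing $f$. This does not depend on $L$ and is a
$K$-linear retraction $\Omega\to K$. It carries $C_0$ into $S^+[Y]$, since the
latter is a normal $\bQ$-algebra.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{Thm}[Popescu, {\citestacks{07GC}}]\label{thm:Popescu}
If $S\to A$ is a regular map of Noetherian rings, then $A$ is a filtered
colimit of smooth $S$-algebras $A_i$.
\end{Thm}

In this situation a cover $B$ of $A$ is finitely presented, so it descends to
some $A_i$. Finiteness and surjectivity on spectra also hold at a finite stage
\cite[8.8.2 and 8.10.5]{EGA}. After passing to a cofinal set of indices, we
thus have
\begin{equation}\label{eq:descend}
B=B_i\otimes_{A_i}A=\colim_iB_i,\qquad\text{with $B_i$ a cover of $A_i$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
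By Lemma \ref{lem:plus}(1) we may assume that $S$ is a domain. In the composite
\[
S[Y]\longrightarrow S^+[Y]\longrightarrow S[Y]^+,
\]
the first map is pure by Lemma \ref{lem:plus}(2) and base change, and the
second splits by Proposition \ref{prop:retract}. So $S[Y]$ is a splinter, again
by Lemma \ref{lem:plus}(2). By induction, so is $S[Y_1,\ldots,Y_n]$.

A smooth $S$-algebra is Zariski locally \'etale over such a polynomial ring
\citestacks{054L}, so it is a splinter by Lemma \ref{lem:etale}. Finally, write
a cover $B$ of $A$ as in \eqref{eq:descend}. Then $A_i\to B_i$ splits, and so
does its base change $A\to B$.
\end{proof}

For Theorem \ref{thm:residue} we use the usual consequence of Matlis duality
\cite[Lemma 2.1(e)]{HH95}. Let $R$ be a Noetherian local ring, $E$ the
injective hull of its residue field, and $u$ a generator of the socle of $E$.
Then a ring map $R\to B$ is pure if and only if $u\otimes1\neq0$ in
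$E\otimes_RB$.

\begin{proof}[Proof of Theorem \ref{thm:residue}]
Let $k$ and $k'=k\otimes_SS'$ be the residue fields. Let $E$ be the injective
hull of $k$ over $S$, with socle generator $u$, and put $E'=E\otimes_SS'$.
Each element of $E'$ is killed by a power of $\fm S'$. By flatness,
$\Ext^j_{S'}(k',E')=\Ext^j_S(k,E)\otimes_SS'$ is $k'$ for $j=0$ and zero for
$j=1$. Hence $E'$ is the injective hull of $k'$ over $S'$, with socle generator
$u\otimes1$. We must therefore show that $u\otimes1\ne0$ in
$E'\otimes_{S'}B=E\otimes_SB$ for every cover $B$ of $S'$. Write
$S'=\colim A_i$ and $B=\colim B_i$ as in \eqref{eq:descend}. It is enough to
show that $u\otimes1\neq0$ in each $E\otimes_SB_i$.

By Lemma \ref{lem:plus}, $S$ is a domain and $u\otimes1\neq0$ in
$E\otimes_SS^+$. Choose a maximal ideal $\fM$ of $S^+$ such that
$u\otimes1\neq0$ in $E\otimes_SV$, where $V=(S^+)_\fM$. Monic polynomials over
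$V$ split, so $V$ is Henselian, and its residue field is an algebraically
closed extension of $k$. The ring $A_i/\fm A_i$ is nonzero because it maps to
$k'$. So the closed fiber of the smooth $V$-algebra $A_i\otimes_SV$ has a
rational point, and Hensel's lemma \cite[18.5.17]{EGA} lifts it to an
$S$-algebra map $A_i\to V$. This extends to $B_i\to V$ by Lemma
\ref{lem:aic}(1). As $u\otimes1$ is nonzero in $E\otimes_SV$, it is nonzero in
$E\otimes_SB_i$.
\end{proof}

Both theorems of \cite{Lyu} are now proved. For Theorem \ref{thm:mixed} we need
a substitute for Lemma \ref{lem:sum}, which comes from the following result.

\begin{Thm}[Bhatt--Lurie, {\cite[Theorem 3.12]{Bha20}}]\label{thm:BL}
Let $p$ be a prime and $X\to\Spec R$ a proper morphism of $p$-torsion-free
Noetherian schemes. There is a finite surjective morphism $X'\to X$ such that
the pullback $R\Gamma(X,\cO/p)\to R\Gamma(X',\cO/p)$ factors through the
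natural map $H^0(X',\cO)/p\to R\Gamma(X',\cO/p)$.
\end{Thm}

\begin{Lem}\label{lem:divisible}
Let $S$ be a Noetherian domain containing $\bZ$. In the notation of Section
\ref{sec:ct}, the map $D/mD\to C/mC$ is bijective for every integer $m\geq1$.
\end{Lem}

\begin{proof}
By the snake lemma it suffices to show that each prime $p$ acts bijectively on
$C/D$. Let $X^+$ be the normalization of $\bP^1_S$ in $\Omega$. It is the union
of the open sets $\Spec C_0$ and $\Spec C_\infty$, which meet in $\Spec C$.
Thus $H^1(X^+,\cO)=C/D$.

Write $X^+$ as the filtered inverse limit of the integral schemes $X$ that are
finite over $\bP^1_S$ and dominated by $X^+$. For such an $X$, take $X'$ as in
Theorem \ref{thm:BL}. Choose a component of $X'$ dominating $X$, and embed its
function field in $\Omega$ over that of $X$. This factors $X^+\to X$ through
$X'$. So $R\Gamma(X,\cO/p)\to R\Gamma(X^+,\cO/p)$ factors through
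$H^0(X^+,\cO)/p$. Taking the colimit of the cohomology groups over $X$, we find
that $H^1(X^+,\cO/p)=0$ and that $H^0(X^+,\cO)\to H^0(X^+,\cO/p)$ is
surjective. The long exact sequence of
$0\to\cO\xrightarrow{p}\cO\to\cO/p\to0$ now shows that $p$ is bijective on
$H^1(X^+,\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The proof of Theorem \ref{thm:main} used the field only to show that
$R=S[Y]\to C_0$ is pure for a splinter domain $S$. It remains to prove this
when $\bZ\subset S$. Let $M$ be a finitely generated $R$-module, and let
$x\in M$ satisfy $x\otimes1=0$ in $M\otimes_RC_0$.

For $m\geq1$, Lemma \ref{lem:divisible} gives an $S^+$-linear map
\[
c:C\longrightarrow C/mC\cong D/mD\xrightarrow{\ \ct\ }S^+/mS^+
\]
as in Lemma \ref{lem:formula}. Applying the resulting map $\rho$, we see that
$x$ vanishes in $(M/mM)\otimes_RS^+[Y]$. Since $R\to S^+[Y]$ is pure,
$x\in mM$.

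Similarly, Proposition \ref{prop:retract} for $S\otimes_\bZ\bQ$ gives an
$R$-linear map $C_0\to S^+[Y]\otimes_\bZ\bQ$ sending $1$ to $1$. So $x$
vanishes in $(M\otimes_\bZ\bQ)\otimes_RS^+[Y]$, hence in $M\otimes_\bZ\bQ$.
That is, $x$ lies in the $\bZ$-torsion submodule $N$ of $M$. As $R$ is
Noetherian, $mN=0$ for some $m\geq1$. Then $x\in N\cap mM=mN=0$.
\end{proof}

\noindent\emph{Remark}.
For $S=\bZ_p$, Theorem \ref{thm:mixed} contains the direct summand theorem for
unramified regular local rings of mixed characteristic. This is not an
elementary proof of that theorem, because Theorem \ref{thm:BL} rests on the
$p$-adic Riemann--Hilbert functor. Theorem \ref{thm:BL} plays no part in our
proofs of Theorems \ref{thm:main} and \ref{thm:residue}.

\begin{thebibliography}{BMP+23}

\bibitem[And18]{And18}
Y. Andr\'e, \emph{La conjecture du facteur direct},
Publ. Math. Inst. Hautes \'Etudes Sci. 127 (2018), 71--93.

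\bibitem[Art71]{Art71}
M. Artin, \emph{On the joins of Hensel rings},
Adv. Math. 7 (1971), 282--296.

\bibitem[Bha12]{Bha12}
B. Bhatt, \emph{Derived splinters in positive characteristic},
Compos. Math. 148 (2012), 1757--1786.

\bibitem[Bha20]{Bha20}
B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures} (2020).
\url{https://arxiv.org/abs/2008.08070}

\bibitem[BMP+23]{BMP}
B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and
J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program
for threefolds in mixed characteristic},
Publ. Math. Inst. Hautes \'Etudes Sci. 138 (2023), 69--227.

\bibitem[DT19]{DTetale}
R. Datta and K. Tucker,
\emph{On some permanence properties of (derived) splinters} (2019).
\url{https://arxiv.org/abs/1909.06891}

\bibitem[DT21]{DTopen}
R. Datta and K. Tucker,
\emph{Openness of splinter loci in prime characteristic} (2021).
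\url{https://arxiv.org/abs/2103.10525}

\bibitem[EGA IV]{EGA}
A. Grothendieck and J. Dieudonn\'e,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4,
Publ. Math. Inst. Hautes \'Etudes Sci. 28 (1966) and 32 (1967).

\bibitem[HH92]{HH92}
M. Hochster and C. Huneke,
\emph{Infinite integral extensions and big Cohen--Macaulay algebras},
Ann. of Math. 135 (1992), 53--89.

\bibitem[HH95]{HH95}
M. Hochster and C. Huneke,
\emph{Applications of the existence of big Cohen--Macaulay algebras},
Adv. Math. 113 (1995), 45--117.

\bibitem[HL07]{HL07}
C. Huneke and G. Lyubeznik,
\emph{Absolute integral closure in positive characteristic},
Adv. Math. 210 (2007), 498--504.

\bibitem[Hoc73]{Hoc73}
M. Hochster, \emph{Contracted ideals from integral extensions of regular rings},
Nagoya Math. J. 51 (1973), 25--43.

\bibitem[Lyu22]{Lyu}
S. Lyu, \emph{Permanence properties of splinters via ultrapower} (2022).
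\url{https://arxiv.org/abs/2203.09019}

\bibitem[Mur25]{Mur}
T. Murayama, \emph{Equidimensional morphisms onto splinters are pure} (2025).
\url{https://arxiv.org/abs/2512.15563}

\bibitem[Stacks]{Stacks}
The Stacks Project authors, \emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu/}

\end{thebibliography}
\end{document}
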